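# The first derived limit of **A** after iterating definable forcing

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Let a model of CH be extended by a countable support iteration of length $\omega_2$ of Suslin proper or Suslin$^+$ forcings. We prove that the first derived limit of the Mardešić–Prasolov system $\mathbf A$ vanishes in the extension if and only if $\mathfrak d=\aleph_2$ holds there. In particular it vanishes in the Laver, Mathias and Miller models. For these iterations this answers, in degree one, a question of Bergfalk, Hrušák and Lambie-Hanson. We also prove that in all these extensions every $P_{\aleph_2}$-ideal on $\omega$ is analytic.

## Introduction

For $f\in\omega^\omega$ let $I_f=\{(n,k):k\le f(n)\}$. Given an abelian group $H$, the groups $\bigoplus_{I_f}H$ and the projections between them form an inverse system $\mathbf A[H]$ over $(\omega^\omega,\le)$. One writes $\mathbf A$ for $\mathbf A[\mathbb Z]$. Mardešić and Prasolov [MP] showed that strong homology cannot be additive on the closed subsets of Euclidean space unless $\lim^n\mathbf A=0$ for all $n\ge1$.

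For $n=1$ this condition has a simple combinatorial form. Say that two functions *almost agree* if they differ at only finitely many points of their common domain. A family $\langle\varphi_f:f\in\omega^\omega\rangle$ of functions $\varphi_f:I_f\to H$ is *coherent* if any two of its members almost agree. It is *trivial* if some $\psi:\omega\times\omega\to H$ almost agrees with all of them. Then $\lim^1\mathbf A[H]=0$ if and only if every coherent $H$-valued family is trivial (see [MP] and [CL, §2]).

Dow, Simon and Vaughan [DSV] proved that $\lim^1\mathbf A\ne0$ if $\mathfrak d=\aleph_1$, and that $\lim^1\mathbf A=0$ under PFA. The Open Coloring Axiom suffices for the latter [T1], but Martin's Axiom does not [T3]. The group also vanishes in the Cohen model [Ka] and in the Hechler model (see [BL]).

Bergfalk, Hrušák and Lambie-Hanson [BHL] asked how the groups $\lim^n\mathbf A$ behave in the other standard forcing extensions, and conjectured that they vanish in the Miller model. Bannister [Ba] refuted the conjecture in degree two. He also showed that several single forcings, among them Cohen and Miller forcing, do not trivialize any nontrivial coherent family. We know of no earlier computation of $\lim^1\mathbf A$ in the Laver, Mathias or Miller model.

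In this paper we compute it in every model obtained from a model of CH by a countable support iteration of length $\omega_2$ of definable forcings, in the sense of §1. It vanishes exactly when $\mathfrak d=\aleph_2$, and then it vanishes for all coefficient groups. In particular, the conjecture about the Miller model is true in degree one.

The proof uses no combinatorial property of the iterands. It rests on a fact about long chains: in these models, a sequence of $\omega_2$ reals that increases in a Borel relation has a cofinal part which lies in a Borel set, all of whose members are below terms of the sequence.

The same fact shows that every $P_{\aleph_2}$-ideal on $\omega$ is analytic in these models. It follows that they contain no $P_{\aleph_2}$-points, no $(\omega_1,\omega_2)$-gaps and no $(\omega_2,\omega_2)$-gaps, and that $\mathcal P(\omega)/\mathrm{fin}$ has an $\omega_2$-chain only if $\mathfrak b=\aleph_2$. Results of this kind for particular models go back to Kunen [Ku], Baumgartner and Dordal [BD], and Dordal [D]. Some definability assumption is needed, since Martin's Axiom with $\mathfrak c=\aleph_2$ yields $P_{\aleph_2}$-points.

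## 1. Definable forcing and countable models

Let ZFC$^*$ be ZFC without the power set axiom, together with the statement that $V_{\omega+\omega}$ exists. It holds in $H(\chi)$ for all large regular $\chi$, and it is preserved by forcings with a dense subset of size less than $\beth_\omega$. Any stronger recursive theory with these two properties would serve equally well. A *candidate* is a countable transitive model of ZFC$^*$.

**Definition 1.1.** A *code* is a real $d$ coding an analytic set $Q_d$ of reals and an analytic preorder on $Q_d$ with a largest element. The code is *good* if for every candidate $N$ with $d\in N$ and every $r\in Q_d\cap N$, some $s\le r$ in $Q_d$ forces that the trace of the generic filter on $N$ is a $Q_d^N$-generic filter over $N$.

Suslin proper forcings [JSh] and Suslin$^+$ forcings [Go] have good codes. In particular, Cohen, random, Hechler, amoeba, Mathias, Sacks, Miller and Laver forcing have codes that are good in every generic extension (see [Ke, §2]). A forcing with a good code is proper.

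**Definition 1.2.** A *definable iteration* is a countable support iteration $\mathbf P=\langle P_\alpha,\dot Q_\alpha:\alpha<\omega_2\rangle$ together with a sequence of codes $\langle d^{\mathbf P}_\alpha:\alpha<\omega_2\rangle$, such that $P_\alpha$ forces that $d^{\mathbf P}_\alpha$ is good and that $\dot Q_\alpha=Q_{d^{\mathbf P}_\alpha}$. We write $P$ for $P_{\omega_2}$.

If $G$ is generic for an iteration, then $G_\alpha$ is its restriction to the first $\alpha$ coordinates and $G(\alpha)$ is the filter it induces on the $\alpha$th iterand. The filters $G(\alpha)$ determine $G$ by the recursion
$$p\in G_\beta\iff p(\alpha)[G_\alpha]\in G(\alpha)\ \text{ for all }\alpha<\beta. \tag{1}$$

We use the following standard facts about a definable iteration over a model $V$ of CH (see [B, §5], [Go] and [Sh, Ch. III]).

(a) $P$ is proper, has the $\aleph_2$-chain condition and has a dense subset of size at most $\aleph_2$. CH holds in $V[G_\gamma]$ for all $\gamma<\omega_2$.

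(b) If $\gamma\le\omega_2$ has uncountable cofinality, then every real of $V[G_\gamma]$ lies in $V[G_\beta]$ for some $\beta<\gamma$.

(c) For $\gamma<\omega_2$, the quotient $P/G_\gamma$ is equivalent in $V[G_\gamma]$ to the definable iteration with codes $\langle d^{\mathbf P}_\alpha:\gamma\le\alpha<\omega_2\rangle$, and both produce the same filters $G(\alpha)$. We call this iteration the *tail at $\gamma$*.

**Definition 1.3.** A *frame* is a pair $(N,\mathbf T)$ such that $N$ is a candidate and the following holds in $N$: $\mathbf T=\langle T_i,\dot Q_i:i<\varepsilon\rangle$ is the countable support iteration of the forcings given by a sequence of codes $\langle d_i^{\mathbf T}:i<\varepsilon\rangle$, and $T_\varepsilon$ has a dense subset of size less than $\beth_\omega$.

A sequence $\langle F_i:i<\varepsilon\rangle$ of sets of reals *induces* $g$ if $g\subseteq T_\varepsilon$ is generic over $N$ and
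$$g(i)=F_i\cap N[g_i]\quad\text{for all }i<\varepsilon .$$

An *embedding* of $\mathbf T$ into an iteration $\mathbf P$ is a strictly increasing map $\pi$ on $\varepsilon$ with $d^{\mathbf P}_{\pi(i)}=d^{\mathbf T}_i$ for all $i$. We write $G\circ\pi$ for $\langle G(\pi(i)):i<\varepsilon\rangle$.

The codes of a frame are not required to be good in $N$. Each $N[g_i]$ is again a candidate. By (1), a sequence induces at most one filter $g$, and $g_j$ is computed from $(N,\mathbf T)$ and $\langle F_i:i<j\rangle$ by an absolute recursion.

Now assume CH. Let $\mathbf P$ be a definable iteration and $\dot x$ a $P$-name for a real. Take a countable $M^*\prec H(\chi)$ containing both, with $\chi$ large and regular. Let $\sigma:M\to M^*$ be the inverse of the transitive collapse, with $\sigma(\mathbf S)=\mathbf P$ and $\sigma(\bar x)=\dot x$. Then $(M,\mathbf S)$ is a frame. If $\delta$ is the length of $\mathbf S$, then $\pi=\sigma\restriction\delta$ is an embedding of $\mathbf S$ into $\mathbf P$. We call $(M,\mathbf S,\bar x)$ a *type of $\dot x$*, with *embedding* $\pi$. A type is hereditarily countable, so it is coded by a real.

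**Lemma 1.4.** *In this situation:*

(i) *Some condition of $P$ forces that $G\circ\pi$ induces a filter generic over $M$.*

(ii) *If $G$ is $P$-generic and $G\circ\pi$ induces $h$, then $\dot x[G]=\bar x[h]$.*

*Proof:* Suppose that $i\le\delta$ and that $h_i=\sigma^{-1}[G_{\sigma(i)}]$ is generic over $M$. Then $\sigma$ extends to an elementary embedding of $M[h_i]$ into $H(\chi)[G_{\sigma(i)}]$, and this embedding fixes reals. Hence
$$\tau[h_i]=\sigma(\tau)[G_{\sigma(i)}]\quad\text{for every $S_i$-name $\tau\in M$ for a real.} \tag{2}$$

For (i), take an $(M^*,P)$-generic condition and let $G$ contain it. Then $h=\sigma^{-1}[G]$ is generic over $M$, and (2) gives $h(i)=G(\pi(i))\cap M[h_i]$ for all $i<\delta$.

For (ii), we show by induction on $j\le\delta$ that $h_j=\sigma^{-1}[G_{\sigma(j)}]$. Let $p\in S_j$. By (1), $p\in h_j$ if and only if $p(i)[h_i]\in G(\pi(i))$ for all $i<j$. By the induction hypothesis and (2), this says that $\sigma(p)(\alpha)[G_\alpha]\in G(\alpha)$ for all $\alpha\in\pi[j]$. The support of $\sigma(p)$ is a countable element of $M^*$, so it is contained in $\pi[j]$. By (1) again, the last statement is therefore equivalent to $\sigma(p)\in G_{\sigma(j)}$. Now apply (2) with $i=\delta$. ∎

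## 2. Outline of the proof

**From now on $V$ satisfies CH, $\mathbf P$ is a definable iteration in $V$, and $G$ is $P$-generic over $V$.** Thus $\mathfrak c\le\aleph_2$ in $V[G]$.

**Theorem 2.1.** *In $V[G]$ the following are equivalent:*

(i) $\mathfrak d=\aleph_2$;

(ii) $\lim^1\mathbf A=0$;

(iii) $\lim^1\mathbf A[H]=0$ *for every abelian group $H$.*

An ideal on $\omega$ containing the finite sets is a *$P_{\aleph_2}$-ideal* if any $\aleph_1$ of its members have a $\subseteq^*$-upper bound in it.

**Theorem 2.2.** *In $V[G]$, every $P_{\aleph_2}$-ideal on $\omega$ is analytic.*

Both theorems depend on the following proposition, which contains all the forcing.

**Proposition 2.3.** *The following holds in $V[G]$. Let $R$ be a Borel relation on a Polish space $X$. Let $\langle x_\alpha:\alpha<\omega_2\rangle$ be a sequence in $X$ with $x_\alpha\,R\,x_\beta$ whenever $\alpha<\beta$. Then there is a Borel set $K\subseteq X$ such that*

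(i) *$x_\alpha\in K$ for unboundedly many $\alpha$;*

(ii) *for every $y\in K$, we have $y\,R\,x_\beta$ for unboundedly many $\beta$.*

The second proposition is a theorem of ZFC. Let $\mathcal X$ be the set of pairs $(f,\varphi)$ with $f\in\omega^\omega$ and $\varphi:I_f\to2^\omega$. Extending $\varphi$ by a fixed value outside $I_f$, we view $\mathcal X$ as a closed subset of $\omega^\omega\times(2^\omega)^{\omega\times\omega}$.

Two members $(f,\varphi)$ and $(f',\varphi')$ *conflict beyond $m$* if $\varphi(n,k)\ne\varphi'(n,k)$ for some $(n,k)\in I_f\cap I_{f'}$ with $n\ge m$. This relation is open. A subset of $\mathcal X$ is *flat* if, for some $m$, no two of its members conflict beyond $m$.

**Proposition 2.4.** *Let $\langle\varphi_g:g\in\omega^\omega\rangle$ be a family of functions $\varphi_g:I_g\to2^\omega$. Let $K\subseteq\mathcal X$ be analytic, and suppose that $\varphi$ almost agrees with $\varphi_g$ whenever $(f,\varphi)\in K$ and $g\in\omega^\omega$. Then $K$ is covered by countably many flat sets.*

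We first derive the theorems from the propositions.

*Proof of 2.1:* Clearly (iii) implies (ii), and (ii) implies (i) by [DSV]. Assume (i), and let $\langle\varphi_g:g\in\omega^\omega\rangle$ be a coherent $H$-valued family in $V[G]$. Its members take at most $\mathfrak c$ values altogether, so we may identify these values with elements of $2^\omega$.

For $\alpha<\omega_2$ the model $V[G_\alpha]$ has only $\aleph_1$ reals. So we can choose an increasing $f_\alpha\in\omega^\omega$ which is not eventually dominated by any function in $V[G_\alpha]$. These functions have the following property:

$(*)$ If $g\in\omega^\omega$ and $D\subseteq I_g$ is infinite, then $D\cap I_{f_\alpha}$ is infinite for all sufficiently large $\alpha$.

To see this, let $\alpha$ be so large that $g,D\in V[G_\alpha]$. Let $n(m)$ be the least $n\ge m$ such that $D$ meets $\{n\}\times\omega$. The function $m\mapsto g(n(m))$ lies in $V[G_\alpha]$. Hence for infinitely many $m$,
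$$f_\alpha(n(m))\ge f_\alpha(m)>g(n(m)),$$
and for such $m$ the part of $D$ in column $n(m)$ lies in $I_{f_\alpha}$.

Put $x_\alpha=(f_\alpha,\varphi_{f_\alpha})\in\mathcal X$. Let $(f,\varphi)\,R\,(f',\varphi')$ mean that $\varphi$ and $\varphi'$ almost agree. This is a Borel relation, and $x_\alpha\,R\,x_\beta$ for all $\alpha,\beta$. Let $K$ be given by Proposition 2.3.

We check that Proposition 2.4 applies to $K$. Let $(f,\varphi)\in K$ and $g\in\omega^\omega$, and suppose that $\varphi$ and $\varphi_g$ differ at all points of an infinite set $D\subseteq I_f\cap I_g$. By $(*)$ and 2.3(ii), there is $\beta$ such that $D\cap I_{f_\beta}$ is infinite and $\varphi$ almost agrees with $\varphi_{f_\beta}$. But $\varphi_g$ also almost agrees with $\varphi_{f_\beta}$, a contradiction.

So $K$ is covered by countably many flat sets. By 2.3(i), there are $m<\omega$ and an unbounded $A\subseteq\omega_2$ such that no two of the $x_\alpha$ with $\alpha\in A$ conflict beyond $m$. Define $\psi(n,k)=\varphi_{f_\alpha}(n,k)$ if $n\ge m$ and $(n,k)\in I_{f_\alpha}$ for some $\alpha\in A$. Let $\psi$ be $0$ elsewhere.

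Then $\psi$ almost agrees with $\varphi_{f_\alpha}$ for every $\alpha\in A$. If $\psi$ differed from some $\varphi_g$ at all points of an infinite $D\subseteq I_g$, then by $(*)$ the set $D\cap I_{f_\alpha}$ would be infinite for some $\alpha\in A$. This contradicts coherence. Hence $\psi$ trivializes the family. ∎

*Proof of 2.2:* Let $\mathcal I$ be a $P_{\aleph_2}$-ideal. Since $\mathfrak c\le\aleph_2$, there is a $\subseteq^*$-nondecreasing sequence $\langle x_\alpha:\alpha<\omega_2\rangle$ which is cofinal in $\mathcal I$. Apply Proposition 2.3 to the relation $\subseteq^*$. By (ii) we have $K\subseteq\mathcal I$, and by (i) the set $K$ is cofinal in $\mathcal I$. Hence $\mathcal I=\{a:\exists y\in K\ (a\subseteq^*y)\}$ is analytic. ∎

Together with known results, Theorem 2.1 determines in which positive degrees the derived limits vanish. Let $S^2_1$ be the set of ordinals below $\omega_2$ of cofinality $\omega_1$.

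**Corollary 2.5.** *Suppose that $V$ also satisfies $\diamondsuit(S^2_1)$, for example that $V=L$. Then in $V[G]$, for every $n\ge1$,*
$$\lim{}^n\mathbf A\ne0\iff\mathfrak d=\aleph_n .$$

*Proof:* If $\mathfrak d=\aleph_k$, then $\lim^n\mathbf A=0$ for all $n>k$ by Goblot's theorem [Gb]. The case $n=1$ is Theorem 2.1. It remains to consider $n=2$ when $\mathfrak d=\aleph_2$. By [CL, Theorem A], as improved in [Ba], $\mathfrak d=\aleph_2$ and the weak diamond on $S^2_1$ imply $\lim^2\mathbf A\ne0$. Finally, $\diamondsuit(S^2_1)$ is preserved by $\aleph_2$-c.c. forcings of size $\aleph_2$, and it implies the weak diamond on $S^2_1$. ∎

## 3. Iterating over a frame

In this section we work in an arbitrary model of CH with a definable iteration $\mathbf P$. In §4 the results will be applied to tails.

The first lemma says that prescribed coordinates of a frame can be read off from the true generic filter, while the other coordinates are supplied freely. For Mathias forcing, these two tasks are carried out by Shelah and Spinas in [ShSp, Lemmas 3.1 and 3.11]. Iteration over non-elementary models goes back to [JSh]. The proof follows the pattern of the preservation of properness.

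**Lemma 3.1.** *Let $(N,\mathbf T)$ be a frame of length $\varepsilon$, and let $p\in T_\varepsilon$. Let $a\subseteq\varepsilon$, and let $\rho:a\to\omega_2$ be strictly increasing with $d^{\mathbf P}_{\rho(i)}=d^{\mathbf T}_i$ for all $i\in a$. Then some $q\in P$ forces that there is $g\subseteq T_\varepsilon$, generic over $N$, such that $p\in g$ and*
$$g(i)=G(\rho(i))\cap N[g_i]\quad\text{for all }i\in a .$$

*Proof:* For $j\le\varepsilon$ let $\beta_j=\sup\{\rho(i)+1:i\in a\cap j\}$. This sequence is nondecreasing and continuous, and $\beta_j\le\rho(j)$ for $j\in a$.

Call $(q,\dot g)$ a *$j$-pair* if $q\in P_{\beta_j}$, $\dot g$ is a $P_{\beta_j}$-name, and $q$ forces that $\dot g\subseteq T_j$ is generic over $N$ and satisfies the displayed equation for all $i\in a\cap j$. We prove the following by induction on $j\le\varepsilon$.

> $(*)_j$ Let $i\le j$ and let $(q,\dot g)$ be an $i$-pair. Let $\dot p$ be a $P_{\beta_i}$-name such that $q$ forces $\dot p\in T_j$ and $\dot p\restriction i\in\dot g$. Then there is a $j$-pair $(q',\dot g')$ such that $q'\restriction\beta_i=q$, and $q'$ forces $\dot g'_i=\dot g$ and $\dot p\in\dot g'$.

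The lemma is the case $i=0$, $j=\varepsilon$. For $i=j$ there is nothing to prove, so let $i<j$.

*Case 1:* $j=k+1$. After applying $(*)_k$ to $\dot p\restriction k$, we may assume $i=k$. In an extension by $P_{\beta_k}$ below $q$, the model $N[g]$ is a candidate, and $r=p(k)[g]$ is a condition of its $k$th iterand.

If $k\notin a$, then $\beta_j=\beta_k$. Since $N[g]$ is countable, the same extension contains a filter $F\ni r$ which is generic over $N[g]$ for this iterand. Let $q'=q$, and let $\dot g'$ name $g*F$.

If $k\in a$, then $\beta_j=\rho(k)+1$. The code $d^{\mathbf T}_k=d^{\mathbf P}_{\rho(k)}$ is good in the extension by $P_{\rho(k)}$. So in that extension some $s\le r$ forces that $F=G(\rho(k))\cap N[g]$ is generic over $N[g]$, and it also forces $r\in F$. Let $q'$ extend $q$ by a name for $s$ at coordinate $\rho(k)$, and let $\dot g'$ name $g*F$.

*Case 2:* $j$ is a limit. Choose $i=i_0<i_1<\cdots$ cofinal in $j$. Let $\langle D_n:n<\omega\rangle$ list the dense subsets of $T_j$ that lie in $N$. We construct $i_n$-pairs $(q_n,\dot g^n)$ and $P_{\beta_{i_n}}$-names $\dot p_n$ such that $q_n$ forces $\dot p_n\in T_j$ and $\dot p_n\restriction i_n\in\dot g^n$. We start with $q$, $\dot g$ and $\dot p$.

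Suppose stage $n$ is given, and work below $q_n$. The set
$$\{t\restriction i_n:t\in D_n,\ t\le p_n\}$$
lies in $N$ and is dense below $p_n\restriction i_n$, so it meets $g^n$. Let $\dot p_{n+1}$ name some $t\in D_n$ with $t\le p_n$ and $t\restriction i_n\in g^n$. Apply $(*)_{i_{n+1}}$ to $(q_n,\dot g^n)$ and $\dot p_{n+1}\restriction i_{n+1}$ to obtain $(q_{n+1},\dot g^{n+1})$.

The union $q'$ of the $q_n$ has countable support, so it belongs to $P_{\beta_j}$. Below $q'$ the $p_n$ form a decreasing sequence which meets every $D_n$. They therefore generate a filter $g'\ni p$ which is generic over $N$.

For $m\ge n$ we have $p_m\restriction i_n\in g^n$, so $g'_{i_n}\subseteq g^n$. Both filters are generic over $N$, and hence they are equal. Thus $q'$ and a name for $g'$ are as required. ∎

We use Lemma 3.1 to describe which instances of a Borel relation can be forced. Let $c$ be a real coding a type $(M,\mathbf S,\bar x)$, and let $e$ be a code for a Borel relation $R$ on the reals. Let $\theta(y,c,e)$ be the following statement.

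> There are a frame $(N,\mathbf T)$ with $y,c,e\in N$, an embedding $\pi'\in N$ of $\mathbf S$ into $\mathbf T$, and a condition $p$ of $\mathbf T$, such that in $N$ the condition $p$ forces: "$\dot g\circ\pi'$ induces a filter $h$ generic over $M$, and $y\,R\,\bar x[h]$".

Here $\dot g$ is the name for the generic filter of $\mathbf T$. The statement asserts the existence of a real coding a well-founded model with certain first-order properties, so it is $\Sigma^1_2$ (see [Ke, §2]). Note that it mentions neither $\mathbf P$ nor the embedding of the type.

**Lemma 3.2.** *Let $\dot x$ be a $P$-name for a real, and let $c$ code a type $(M,\mathbf S,\bar x)$ of $\dot x$ with embedding $\pi$. For every real $y$ the following are equivalent:*

(i) *Some condition of $P$ forces that $G\circ\pi$ induces a filter generic over $M$ and that $y\,R\,\dot x$.*

(ii) $\theta(y,c,e)$.

*Proof:* Let $p$ witness (i). By Lemma 1.4(ii), $p$ forces that $G\circ\pi$ induces a filter $h$ with $y\,R\,\bar x[h]$. Take a countable elementary submodel of a large $H(\chi)$ containing $\mathbf P,p,\pi,y,c,e$. Its transitive collapse, with the images of $\mathbf P$, $\pi$ and $p$, witnesses (ii).

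Conversely, let $(N,\mathbf T)$, $\pi'$ and $p$ witness (ii). Apply Lemma 3.1 with $a=\operatorname{ran}\pi'$ and $\rho=\pi\circ(\pi')^{-1}$, obtaining $q\in P$. Let $G\ni q$ be generic, and let $g\ni p$ be as in that lemma. By the forcing theorem for $N$, the sequence $g\circ\pi'$ induces a filter $h$ generic over $M$, and $y\,R\,\bar x[h]$.

Fix $i$ below the length of $\mathbf S$. The filter $h_i$ is computed from $c$ and $\langle g(\pi'(k)):k<i\rangle$, and both belong to $N[g_{\pi'(i)}]$. So $M[h_i]\subseteq N[g_{\pi'(i)}]$, and therefore
$$\begin{aligned}h(i)&=g(\pi'(i))\cap M[h_i]\\&=G(\pi(i))\cap N[g_{\pi'(i)}]\cap M[h_i]\\&=G(\pi(i))\cap M[h_i].\end{aligned}$$
Hence $G\circ\pi$ induces $h$. By Lemma 1.4(ii) we have $\dot x[G]=\bar x[h]$, and so $y\,R\,\dot x[G]$. Thus $q$ witnesses (i). ∎

## 4. Proof of Proposition 2.3

We press down on types and then use a density argument, as Moore, Hrušák and Džamonja do for parametrized diamonds in [MHD]. The last step, in which a $\Sigma^1_2$ set defined by countable models is split into $\aleph_1$ Borel sets, is a device also used in [ShSp, §4].

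If $X$ is countable, let $K$ consist of a point that occurs unboundedly often in the sequence. Otherwise $X$ is Borel isomorphic to $\omega^\omega$, so we may assume $X=\omega^\omega$. Fix in $V$ a sequence $\langle\dot x_\alpha:\alpha<\omega_2\rangle$ of names for reals with $\dot x_\alpha[G]=x_\alpha$. Let $e\in V[G]$ be a Borel code for $R$.

For $\gamma\in S^2_1$, regard $\dot x_\gamma$ in $V[G_\gamma]$ as a name for the tail at $\gamma$. Choose there a real $c_\gamma$ coding a type of this name, with model $M_\gamma$ and embedding $\pi_\gamma$. We make these choices by means of a sequence of $P_\gamma$-names in $V$.

By §1(b), for each $\gamma\in S^2_1$ there is $\beta<\gamma$ with $c_\gamma\in V[G_\beta]$. By Fodor's theorem in $V[G]$, a single $\beta$ works for stationarily many $\gamma$. Since $V[G_\beta]$ has only $\aleph_1$ reals, some real $c$ equals $c_\gamma$ for stationarily many $\gamma$.

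Fix $\gamma_0<\omega_2$ with $c,e\in V[G_{\gamma_0}]$, and fix $P_{\gamma_0}$-names for $c$ and $e$. Let
$$E=\{\gamma\in S^2_1\setminus\gamma_0:c_\gamma=c\},$$
and let $\dot E$ be the resulting name. The set $E$ is unbounded, and whether $\gamma\in\dot E[G]$ depends only on $G_\gamma$.

**Lemma 4.1.** *Let $\langle\dot q_\gamma:\gamma<\omega_2\rangle\in V$, where $\dot q_\gamma$ is a $P_\gamma$-name for a condition in the tail at $\gamma$. Then for unboundedly many $\gamma\in E$, the condition $\dot q_\gamma[G_\gamma]$ belongs to the generic filter of the tail.*

*Proof:* Let $p_0\in G$ force that $\dot E$ is unbounded. Let $p\le p_0$ and $\xi<\omega_2$ be given. Choose $p'\le p$ and $\gamma$, above $\xi$ and above the support of $p$, such that $p'\Vdash\gamma\in\dot E$.

Then $p'\restriction\gamma$ extends $p$, and it already forces $\gamma\in\dot E$. By §1(c), it has an extension which forces that $\dot q_\gamma$ belongs to the generic filter of the tail. So for each $\xi$, the conditions producing a suitable $\gamma>\xi$ are dense below $p_0$. ∎

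In $V[G]$ define the $\Sigma^1_2$ set
$$Y=\{y\in\omega^\omega:\theta(y,c,e)\}.$$
By Shoenfield's theorem, for $\gamma\ge\gamma_0$ and $y\in V[G_\gamma]$, we have $y\in Y$ if and only if $\theta(y,c,e)$ holds in $V[G_\gamma]$.

**Lemma 4.2.** *$x_\alpha\in Y$ for every $\alpha<\omega_2$.*

*Proof:* For $\gamma\in S^2_1$, let $\dot q_\gamma$ name a condition in the tail at $\gamma$ as in Lemma 1.4(i). By Lemma 4.1 there is $\gamma\in E$ such that $\gamma>\alpha$, $x_\alpha\in V[G_\gamma]$, and $G\circ\pi_\gamma$ induces a filter generic over $M_\gamma$. We also have $x_\alpha\,R\,x_\gamma$.

Over $V[G_\gamma]$, some condition in the tail forces these last two facts. By Lemma 3.2, $\theta(x_\alpha,c_\gamma,e)$ holds in $V[G_\gamma]$. Since $c_\gamma=c$, we obtain $x_\alpha\in Y$. ∎

**Lemma 4.3.** *If $y\in Y$, then $y\,R\,x_\gamma$ for unboundedly many $\gamma$.*

*Proof:* Choose $\gamma_1\ge\gamma_0$ with $y\in V[G_{\gamma_1}]$, and fix a $P_{\gamma_1}$-name for $y$. For $\gamma\ge\gamma_1$, let $\dot q_\gamma$ name a condition in the tail at $\gamma$ which forces $y\,R\,\dot x_\gamma$, if such a condition exists. In all other cases let it name the largest condition.

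If $\gamma\in E\setminus\gamma_1$, then $\theta(y,c_\gamma,e)$ holds in $V[G_\gamma]$. So by Lemma 3.2 such a condition does exist. Now apply Lemma 4.1. ∎

By Sierpiński's theorem (see [J]), the $\Sigma^1_2$ set $Y$ is a union of $\aleph_1$ Borel sets. By Lemma 4.2, one of them, say $K$, contains $x_\alpha$ for unboundedly many $\alpha<\omega_2$. By Lemma 4.3, $K$ also satisfies 2.3(ii). ∎

## 5. Proof of Proposition 2.4

This is a variant of Todorcevic's theorem that analytic coherent families are trivial [T3]. The construction is the usual one for open graphs on analytic sets (see [F]).

Let $\mathcal J$ be the $\sigma$-ideal generated by the flat sets, and suppose that $K\notin\mathcal J$. Let $\kappa:\omega^\omega\to K$ be continuous and onto. For $s\in\omega^{<\omega}$ let $N_s$ be the basic open set determined by $s$, and put
$$U=\{s\in\omega^{<\omega}:\kappa[N_s]\notin\mathcal J\}.$$
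Then $U$ is a nonempty tree. The complement of $[U]$ is a countable union of sets $N_t$ with $t\notin U$. Hence $\kappa[N_s\cap[U]]\notin\mathcal J$ for every $s\in U$.

We choose nodes $s_\tau\in U$ for $\tau\in2^{<\omega}$, starting with $s_\emptyset=\emptyset$. Given $s_\tau$, the set $\kappa[N_{s_\tau}\cap[U]]$ is not flat. So there are $u_0,u_1\in N_{s_\tau}\cap[U]$ whose images conflict beyond $|\tau|$. This relation is open and $\kappa$ is continuous. Hence there are initial segments $s_{\tau0}$ of $u_0$ and $s_{\tau1}$ of $u_1$, properly extending $s_\tau$, such that every member of $\kappa[N_{s_{\tau0}}]$ conflicts beyond $|\tau|$ with every member of $\kappa[N_{s_{\tau1}}]$.

For $z\in2^\omega$ let
$$(f^z,\varphi^z)=\kappa\Big(\bigcup_{n<\omega}s_{z\restriction n}\Big).$$
The map $z\mapsto f^z$ is continuous. By compactness there is $g\in\omega^\omega$ with $f^z\le g$ everywhere, for all $z$. By hypothesis, for each $z$ there is $m_z$ such that $\varphi^z(n,k)=\varphi_g(n,k)$ whenever $(n,k)\in I_{f^z}$ and $n\ge m_z$.

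Since $2^\omega$ is uncountable, there are $m$ and distinct $z,z'$ with $m_z=m_{z'}=m$ and $z\restriction m=z'\restriction m$. By construction, $(f^z,\varphi^z)$ and $(f^{z'},\varphi^{z'})$ conflict beyond $m$. But in the columns $n\ge m$ both functions agree with $\varphi_g$, a contradiction. ∎

## 6. Gaps and chains

We end with some consequences of Theorem 2.2. By Solecki's theorem [So], every analytic P-ideal containing the finite sets has the form
$$\operatorname{Exh}(\mu)=\{a\subseteq\omega:\lim_n\mu(a\setminus n)=0\}$$
for a lower semicontinuous submeasure $\mu$. The facts about such ideals that we need are due to Todorcevic [T2]; we include the short arguments.

**Corollary 6.1.** *In $V[G]$:*

(i) *Every proper $P_{\aleph_2}$-ideal on $\omega$ is meager. In particular there are no $P_{\aleph_2}$-points.*

(ii) *$\mathcal P(\omega)/\mathrm{fin}$ has no $(\omega_1,\omega_2)$-gaps and no $(\omega_2,\omega_2)$-gaps.*

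(iii) *$\mathcal P(\omega)/\mathrm{fin}$ has a strictly increasing $\omega_2$-sequence if and only if $\mathfrak b=\aleph_2$.*

*Proof:* A proper ideal which contains the finite sets and has the Baire property is meager. This gives (i).

For (ii) and (iii), let $\langle a_\alpha:\alpha<\omega_2\rangle$ be strictly $\subseteq^*$-increasing, and let $\mathcal I$ be the ideal generated by it and the finite sets. This is a $P_{\aleph_2}$-ideal, so $\mathcal I=\operatorname{Exh}(\mu)$ for some $\mu$. Put
$$Z_k=\{n:\mu(\{n\})\ge2^{-k}\}.$$
Each $Z_k$ is almost disjoint from every member of $\mathcal I$.

(ii) Let $\mathcal B$ be a family which is countably directed under $\subseteq^*$ and whose members are almost disjoint from all $a_\alpha$. Every $b\in\mathcal B$ is almost contained in some $Z_k$. For otherwise we could choose distinct $n_k\in b\setminus Z_k$, and $\{n_k:k<\omega\}$ would be an infinite subset of $b$ in $\mathcal I$. By countable directedness, a single $k$ works for all $b\in\mathcal B$. Then $Z_k$ separates $\mathcal B$ from the $a_\alpha$.

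(iii) If $\mathfrak b=\aleph_2$, a $<^*$-increasing $\omega_2$-sequence of functions $f$ gives the required sequence of sets $I_f$.

Conversely, let $\mathcal I$ be as above. It has no $\subseteq^*$-largest member, so $\omega\setminus Z_k\notin\mathcal I$ for every $k$. Choose $0<\delta_k\le2^{-k}$ such that $\mu(\omega\setminus(Z_k\cup n))>\delta_k$ for all $n$.

Given a strictly increasing $f\in\omega^\omega$, let $F_k$ be a minimal finite subset of $\omega\setminus(Z_k\cup f(k))$ with $\mu(F_k)\ge\delta_k$. By minimality $\mu(F_k)\le2^{1-k}$. Hence $b_f=\bigcup_kF_k$ belongs to $\mathcal I$.

If $b_f\subseteq^*a\in\mathcal I$, then $\mu(a\setminus f(k))\ge\delta_k$ for almost all $k$. So $f$ is eventually below the function
$$k\mapsto\min\{n:\mu(a\setminus n)<\delta_k\}.$$
Any $\aleph_1$ of the sets $b_f$ have an upper bound in $\mathcal I$. Therefore any $\aleph_1$ functions are bounded, and $\mathfrak b=\aleph_2$. ∎
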